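\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\newcommand{\AM}{\textsc{Acyclic Matching}}
\newcommand{\PAM}{$\oplus$\textsc{Acyclic Matching}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\lcw}{\mathrm{lcw}}
\newcommand{\ctw}{\mathrm{ctw}}
\newcommand{\wid}{\mathsf{w}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\sO}{\mathcal{O}^*}
\newcommand{\F}{\mathbb{F}}

\title{Tight Bounds for Acyclic Matching Parameterized by Clique-width and Cutwidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Acyclic Matching}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Acyclic Matching, clique-width, cutwidth, pw-SETH}

\begin{document}

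\maketitle

\begin{abstract}
In \textsc{Acyclic Matching} we look for a largest matching whose endpoints induce a forest.
Lampis and Vasilakis showed that, under the pw-SETH, its optimal dependence on treewidth is $5^{\mathrm{tw}}$.
They also gave a $2^{\mathcal{O}(\mathrm{cw})}n^{\mathcal{O}(1)}$ algorithm for clique-width, and asked for optimal algorithms for clique-width and for cutwidth.
We answer both questions:
(i)~we solve the problem, with one-sided error, in time $10^{\mathrm{cw}}n^{\mathcal{O}(1)}$ and in time $4^{\mathrm{ctw}}n^{\mathcal{O}(1)}$, and within the same bounds we deterministically count the acyclic matchings of each size modulo~$2$;
(ii)~we show that under the pw-SETH the bases $4$ for cutwidth, $5$ for pathwidth, and $10$ for linear clique-width are optimal already on bipartite graphs;
(iii)~we show that, for counting modulo~$2$, lowering any one of these three bases is \emph{equivalent} to falsifying the parity version of the pw-SETH.
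\end{abstract}

\section{Introduction}\label{sec:introduction}

A matching $M$ of a graph $G$ is \emph{acyclic} if the set $V_M$ of its endpoints induces a forest.
Given $G$ and an integer $\ell$, the {\AM} problem asks for an acyclic matching with at least $\ell$ edges.
It was introduced and proved NP-hard by Goddard et al.~\cite{GHHL05}.
The problem combines a local requirement, that every chosen vertex be matched, with a global one, that no cycle be induced.
We determine what this combination costs for dynamic programming over graph decompositions.

For treewidth the answer is known.
Lampis and Vasilakis~\cite{LV25} showed that a randomized algorithm of Chaudhary and Zehavi~\cite{CZ25} runs in time%
\footnote{The $\sO$ notation hides factors polynomial in the input size.}
$\sO(5^{\tw})$, and that time $\sO((5-\varepsilon)^{\pw})$, for pathwidth $\pw$, would falsify the primal pathwidth SETH (pw-SETH) of Lampis~\cite{L25}.
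For clique-width $\cw$ they obtained time $2^{\bO(\cw)}n^{\bO(1)}$ with an unspecified base, while their lower bound only excludes bases below~$5$.
For cutwidth $\ctw$ their results give time $\sO(5^{\ctw})$ and no lower bound.
Their paper closes with two open problems: to find optimal algorithms for these two parameters.

\subparagraph{Our Contribution.}
We solve both problems. The optimal base is $10$ for clique-width and $4$ for cutwidth.
\begin{center}
\begin{tabular}{lccc}
parameter & previous upper bound & previous lower bound & optimal base\\
\hline
cutwidth & $5$ & -- & $\mathbf{4}$\\
pathwidth, treewidth & $5$ & $5$ & $5$\\
(linear) clique-width & $\bO(1)$ & $5$ & $\mathbf{10}$
\end{tabular}
\end{center}

We begin with the lower bounds (\cref{thm:lb}).
One parsimonious reduction from $3$-SAT gives all three rows of the table.
It outputs bipartite graphs, so it also strengthens the pathwidth bound of~\cite{LV25}.

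We then give the algorithms (\cref{thm:cw,thm:ctw}).
They rest on the fact that a graph is a forest exactly when it has an odd number of edge sets in which all degrees are even.
This turns acyclicity into a local condition modulo~$2$.
For clique-width we exhibit ten functions of a label class whose linear span is closed under all clique-width operations, and for which disjoint union becomes a subset convolution.
The algorithms are deterministic for {\PAM}, which asks for the parity of the number of acyclic matchings of size~$\ell$.
For the decision problem they have one-sided error, like the $\sO(5^{\tw})$ algorithm.

Finally we prove a converse (\cref{thm:equiv}).
For each of cutwidth, pathwidth, and linear clique-width, a smaller base for {\PAM} is possible if and only if the parity version of the pw-SETH fails, and in that case the decision problem gets faster too.
Lampis~\cite[Section~1.5]{L25} proposed looking for such equivalences for connectivity problems.
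We do not prove that the bounds for the decision problem are equivalent to the pw-SETH itself; see \cref{sec:conclusion}.

\subparagraph{Related Work.}
Hajebi and Javadi~\cite{HJ23} observed that {\AM} is FPT by treewidth.
The algorithm of~\cite{CZ25} uses Cut\,\&\,Count~\cite{CNPPRW22}, which detects connectivity by counting cuts modulo~$2$; our count of even edge sets is the dual idea.

The closest results concern {\FVS}.
Under the SETH its optimal base was shown to be $3$ for treewidth~\cite{CNPPRW22} and $2$ for cutwidth~\cite{BCHK23}.
For clique-width, Bergougnoux and Kant\'e~\cite{BK19} gave a single-exponential algorithm, using the fact that two forest vertices with the same label can gain at most one more common neighbor.
This fact also guides our choice of states.
Bojikian and Kratsch~\cite{BK25} recently obtained the optimal base~$6$, by counting modulo~$2$ with a representation of forests by patterns and a three-level convolution.
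Our algorithm uses a different representation, but our lower bound extends their six states and, like theirs, passes them through copies of $K_{2,2}$.

The ETH, and with it the SETH for bounded clause width, has recently been reported to be false; see the accounts in~\cite{KK26,KPSXZ26}.
These developments are not known to give a $(2-\varepsilon)^n$ algorithm for CNF-SAT with unbounded clause width~\cite{KPSXZ26}, and the absence of such an algorithm implies the pw-SETH~\cite{L25}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite and simple, $n$ is the number of vertices, and logarithms are binary.
We write $[k]=\{1,\ldots,k\}$, and $\mathbf{1}[\mathcal{E}]\in\{0,1\}$ for the truth value of a statement $\mathcal{E}$.
For a tuple $\sigma$, the tuple $\sigma[i\mapsto\alpha]$ is obtained by replacing its $i$-th entry with $\alpha$.

A set $S\subseteq V(G)$ is \emph{feasible} if $G[S]$ is a forest with a perfect matching.
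A forest has at most one perfect matching, since the symmetric difference of two would contain a cycle.
Hence $M\mapsto V_M$ is a bijection from the acyclic matchings of size $\ell$ to the feasible sets of size $2\ell$.
Subsets of acyclic matchings are acyclic, so in the decision problem we may ask for size exactly~$\ell$.

We use the standard notion of path decomposition.
Whenever a running time is stated in terms of a width parameter, a decomposition of that width is part of the input.

\subparagraph{Cutwidth.}
The width of an ordering $v_1,\ldots,v_n$ of $V(G)$ is the largest number of edges between a prefix and the remaining vertices.
The cutwidth of $G$ is the least width of an ordering.

\subparagraph{Clique-width.}
A \emph{$k$-expression} builds a graph with vertex labels in $[k]$ by four operations:
$i(v)$ creates a vertex $v$ with label $i$;
$H_1\oplus H_2$ is the disjoint union;
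$\eta_{i,j}$ adds all edges between labels $i\ne j$;
and $\rho_{i\to j}$ changes label $i$ to label $j\ne i$.
It is \emph{linear} if every union has an operand of the form $i(v)$.
The clique-width $\cw$ (linear clique-width $\lcw$) is the least $k$ for which a (linear) $k$-expression exists.
We may assume that expressions are \emph{irredundant}, that is, no $\eta_{i,j}$ adds an edge that is already present~\cite{CO00}.
Indeed, if a join repeats one edge of an earlier join then it repeats all of them, and the earlier join can be deleted.
This preserves linearity.

\subparagraph{pw-SETH.}
The primal graph of a formula has the variables as vertices, two being adjacent if they share a clause.
The \emph{pw-SETH}~\cite{L25} asserts that there is no $\varepsilon>0$ for which satisfiability of a $3$-CNF formula, given with a width-$p$ path decomposition of its primal graph, can be decided in time $\sO((2-\varepsilon)^p)$.
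The \emph{$\oplus$pw-SETH} asserts the same for computing the parity of the number of satisfying assignments.
Our hardness reduction is deterministic and many-one.
It therefore also excludes bounded-error algorithms when the hypothesis is assumed for such algorithms, and this is the sense in which our randomized algorithms are optimal.

\section{Lower Bounds}\label{sec:lb}

Throughout this section, $(\wid,B)$ is one of the pairs $(\ctw,4)$, $(\pw,5)$, and $(\lcw,10)$.
We state the lower bound and then derive it from \cref{lem:reduction}.

\begin{theorem}\label{thm:lb}
If {\AM} can be solved on bipartite graphs in time $\sO((4-\varepsilon)^{\ctw})$, $\sO((5-\varepsilon)^{\pw})$, or $\sO((10-\varepsilon)^{\lcw})$ for some $\varepsilon>0$, then the pw-SETH is false.
\end{theorem}

\begin{lemma}\label{lem:reduction}
Fix $\delta>0$.
Given a $3$-CNF formula $\phi$ and a width-$p$ path decomposition of its primal graph, one can compute in polynomial time a bipartite graph $G$, an integer $\ell$, and a decomposition witnessing
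\[
\wid(G)\le(1+\delta)\frac{p}{\log B}+\bO(1),
\]
such that the number of acyclic matchings of size $\ell$ in $G$ equals the number of satisfying assignments of $\phi$.
\end{lemma}

\cref{thm:lb} follows by choosing $\delta$ with $(B-\varepsilon)^{(1+\delta)/\log B}<2$.

\begin{proof}[Proof of \cref{lem:reduction}]
We view $\phi$ as a sequence of steps acting on registers.
Each step becomes a block of constant size, and the content of a register travels from block to block along wires with $B$ states each.
Encoding groups of variables by groups of wires goes back to~\cite{LMS18}, and transmitting information through connections to a root is as in~\cite{CNPPRW22,BCHK23,LV25}.

\proofsubparagraph{States and Encoding.}
A \emph{state} is a triple $(a,c,u)$ in
\[
\Sigma_{10}=\{(0,0,0),(2,2,0)\}\cup\bigl(\{1,2\}\times\{0,1\}\times\{0,1\}\bigr).
\]
Let $\Sigma_5$ consist of the states with $a\le1$, and $\Sigma_4$ of those with $a=1$, so that $|\Sigma_B|=B$.
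The \emph{height} of a state is $h(a,c,u)=a+c$.
Every $s\in\Sigma_B$ has a \emph{partner} $\bar s\in\Sigma_{10}$.
If $B=4$, the partner of $(1,c,u)$ is $(1,1-c,u)$.
If $B\in\{5,10\}$, then $(0,0,0)$ and $(2,2,0)$ are partners of each other, and the partner of any other state $(a,c,u)$ is $(3-a,1-c,u)$.
In all cases $s\mapsto\bar s$ is injective.

Fix a constant $g$ so large that $b=\lfloor\log(B^g/(g+1)^B)\rfloor$ is positive and $g/b\le(1+\delta)/\log B$.
Classify the words of $\Sigma_B^g$ by how often each letter occurs.
There are at most $(g+1)^B$ classes, so one has at least $2^b$ words.
Fix an injection $\mathrm{enc}$ from $\{0,1\}^b$ into this class.
Thus \emph{any two codewords are permutations of each other}.

\proofsubparagraph{Steps and Runs.}
We may assume that $\phi$ has no empty clause.
Take $W=\lceil(p+1)/b\rceil$ \emph{registers} of $b$ bits each.
By greedy coloring of intervals, give each variable one of these $Wb$ bits, so that variables sharing a bag get different bits.
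Assign each clause to a bag containing its variables.
Now form the following sequence of steps.
\begin{enumerate}
\item For each register, one step writes $0^b$ to it.
\item The bags are processed in order.
For each variable that appears for the first time, one step reads its register and writes it back with the bit of that variable set to either value.
Then, for each clause assigned to the bag, one step reads the at most three registers of its variables, requires the clause to be satisfied, and writes them back unchanged.
\item For each register, one step reads it and accepts any content.
\end{enumerate}
Number the steps $1,\ldots,m$.
Each has a nonempty, constant-size list of \emph{transitions}, that is, of allowed combinations of values read and written.
A \emph{run} picks one transition per step so that every value read equals the value last written to that register.
Runs are in bijection with the satisfying assignments of $\phi$.

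\proofsubparagraph{Link Gadget.}
Every vertex will be put on side $0$ or side $1$, and all edges will go between the sides.
A \emph{link} between vertices $x$ and $y$ consists of two new adjacent vertices, one on each side.
Each of $x$ and $y$ is made adjacent to the new vertex on the side opposite to its own.
So a link provides an $x$--$y$ path through new vertices.

\proofsubparagraph{Port Gadget.}
A \emph{port} at a vertex $r$ has one or two \emph{terminals}, called $v_1$ and $v_2$.
Each terminal $v_i$ has its own pendant leaf and its own link to $r$.
To put the port \emph{in state $(a,c,u)$} is to select
\begin{itemize}
\item the terminals $v_i$ with $i\le a$,
\item both vertices of the link of $v_i$, for $i\le c$, and
\item the leaf of $v_i$, for $u<i\le a$.
\end{itemize}
This selects $2a+2c-u$ vertices, and the selection determines the state.
Terminals of \emph{exit ports} are on side $0$, and terminals of \emph{entry ports} are on side $1$.
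Exit ports have one terminal if $B\le5$ and two if $B=10$.
Entry ports have one terminal if $B=4$ and two otherwise.
Hence, for every $s\in\Sigma_B$, an exit port can be put in state $s$ and an entry port in state $\bar s$.

\proofsubparagraph{Blocks and Wires.}
The \emph{block} $U_j$ of step $j$ consists of a root $r_j$ on side $j\bmod2$, a leaf attached to $r_j$, and ports at $r_j$: $g$ entry ports for each register read and $g$ exit ports for each register written.
We add the edges of the path $r_1r_2\cdots r_m$, called the \emph{spine}.
Suppose that step $j$ writes a register and $j'$ is the next step that reads it.
For each $i\in[g]$, we add all edges between the terminals of the $i$-th exit port of this register in $U_j$ and those of its $i$-th entry port in $U_{j'}$.
Such a pair of ports is a \emph{wire}, and these $g$ wires form a \emph{bundle}.
Call the resulting graph $G_0$.

Each transition of step $j$ defines an \emph{option} $A\subseteq U_j$ as follows.
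Select $r_j$ and its leaf.
For each value written, with codeword $s_1\cdots s_g$, put the corresponding exit ports in states $s_1,\ldots,s_g$.
For each value read, with codeword $t_1\cdots t_g$, put the corresponding entry ports in states $\bar t_1,\ldots,\bar t_g$.
Different transitions give different options.
Since codewords are permutations of each other, all options of step $j$ have the same size $\alpha_j$.
For the same reason the two ends of a bundle always have the same total value of $u$, so $\sum_j\alpha_j$ is even.

\begin{claim}\label{cl:runs}
Let $A_j$ be an option of step $j$, for each $j\in[m]$.
Then $S=\bigcup_jA_j$ is feasible in $G_0$ if and only if the corresponding transitions form a run.
\end{claim}

\begin{claimproof}
A perfect matching of $G_0[S]$ must match every selected leaf of a root or terminal to that root or terminal.
With the roots used up, it must match the two vertices of each selected link to each other.
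What remains is the terminal $v_1$ of each port with $u=1$.
Thus $G_0[S]$ has a perfect matching if and only if the two ports of every wire have the same value of~$u$.

Suppose that the transitions form a run.
Then every wire has states $s$ and $\bar s$ for some $s$, so a perfect matching exists.
The selected terminals of a wire induce an edge, a path on three vertices, or two isolated vertices.
In each case, every component is joined to the spine by exactly one selected link.
Hence $G_0[S]$ is a tree.

Conversely, suppose that $S$ is feasible.
Consider a wire with exit state $s=(a,c,u)$ and entry state $\bar t=(a',c',u)$, where $s,t\in\Sigma_B$.
We show that
\begin{equation}\label{eq:height}
s=t\quad\text{or}\quad h(s)<h(t).
\end{equation}
If $a=0$, then $s$ is the unique state of least height.
If $a'=0$, then $t=(2,2,0)$ is the unique state of greatest height.
So let $a,a'\ge1$.
The selected terminals induce the connected graph $K_{a,a'}$, which is joined to the spine by $c+c'$ disjoint links.
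Acyclicity gives $a+a'\le3$ and $c+c'\le1$.
If $B=4$, then $a=1$ and $t=(1,1-c',u)$.
Otherwise $t=(3-a',1-c',u)$.
In both cases $s\le t$ in every coordinate, which proves~\eqref{eq:height}.

The codeword written to a bundle and the codeword read from it have the same total height.
By~\eqref{eq:height} they are equal, so the transitions form a run.
\end{claimproof}

\proofsubparagraph{Selection Gadget.}
It remains to force the choice of an option in each block.
For each option $A$ of step $j$, add a set $P_A$ of $2|U_j|$ new vertices that induce a perfect matching.
Let $U_j^+$ be the union of $U_j$ and these sets.
For each $A$, declare every vertex of $P_A$ to be \emph{in conflict} with every vertex of $U_j^+\setminus(A\cup P_A)$.
Between any two vertices in conflict add $|U_j^+|+2$ links; these play the role of the XOR gadgets of~\cite{LV25}.
Let $Q_j$ be the set of vertices of these new links, and let $\hat U_j=U_j^+\cup Q_j$.
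This completes the bipartite graph $G$.
Every $\hat U_j$ has size at most a constant $C$ depending only on $\delta$.
Set
\[
N_j=|Q_j|+2|U_j|+\alpha_j\qquad\text{and}\qquad\ell=\tfrac12\sum_jN_j .
\]

\begin{claim}\label{cl:selection}
Every set of $2\ell$ vertices that induces a forest in $G$ has the form $\bigcup_j(A_j\cup P_{A_j}\cup Q_j)$, where $A_j$ is an option of step $j$.
A set of this form has size $2\ell$, and it is feasible in $G$ if and only if $\bigcup_jA_j$ is feasible in $G_0$.
\end{claim}

\begin{claimproof}
Let $X\subseteq\hat U_j$ induce a forest.
If $X$ contains two vertices in conflict, then it fully contains at most one of the links between them.
It then misses more than $|U_j^+|$ vertices of $Q_j$, so $|X|<|Q_j|<N_j$.
Otherwise $X\cap U_j^+$ is contained in $U_j$ or in some $A\cup P_A$.
Hence $|X|\le N_j$, with equality only if $X=A\cup P_A\cup Q_j$ for an option $A$.
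Summing over $j$ proves the first statement.

In a set of the stated form, each link in $Q_j$ has at most one edge to the other selected vertices.
It therefore lies on no cycle, and every perfect matching matches its two vertices to each other.
So deleting these links does not affect feasibility.
Afterwards the sets $P_{A_j}$ induce isolated edges and can be deleted as well.
\end{claimproof}

By \cref{cl:runs,cl:selection}, the feasible sets of size $2\ell$ in $G$ are in bijection with the runs, and thus with the satisfying assignments.

\begin{claim}\label{cl:width}
A decomposition witnessing $\wid(G)\le gW+\bO(1)$ can be found in polynomial time.
\end{claim}

\begin{claimproof}
The edges leaving $\hat U_1\cup\cdots\cup\hat U_{j-1}$ are one spine edge and the edges of at most $gW$ wires, which we call \emph{pending} at $j$.

If $B=4$, each wire is a single edge.
List the sets $\hat U_1,\ldots,\hat U_m$ one after another.
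A cut inside or just after $\hat U_j$ contains only wires pending at $j$ and some of the $\bO(1)$ edges incident with $\hat U_j$.

If $B=5$, each wire has a single exit terminal.
Let the $j$-th bag consist of $\hat U_j$, the root $r_{j-1}$ (if $j>1$), and the exit terminals of the wires pending at $j$.

If $B=10$, we build $\hat U_1,\ldots,\hat U_m$ in this order.
We keep one label for the two exit terminals of each pending wire, one for the latest root, and one for all other existing vertices.
The vertices of $\hat U_j$ are added one at a time, with distinct labels from a further set of $C$ labels.
Their edges to each other and to earlier vertices can be created by joins, because the two exit terminals of a wire have the same neighbors in later blocks.
Relabeling then restores the invariant.
This uses $gW+C+2$ labels.
\end{claimproof}

Since $gW\le(1+\delta)p/\log B+\bO(1)$, the lemma follows.
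\end{proof}

\section{Algorithms}\label{sec:algorithms}

We first reduce both {\AM} and {\PAM} to the evaluation of one polynomial.
Let $\F$ be a field of characteristic $2$ with at most $6n$ elements, let $y_v\in\F$ for $v\in V(G)$, and let $R=\F[\xi]/(\xi^{n+1})$.
Arithmetic in $R$ takes polynomial time.
Put
\[
w(S)=\xi^{|S|}\prod_{v\in S}y_v\qquad\text{and}\qquad P_G=\sum_{S\text{ feasible}}w(S)\in R .
\]

\begin{lemma}\label{lem:evaluation}
With one evaluation of $P_G$ and polynomial additional time one can solve {\PAM} deterministically.
With one evaluation one can also solve {\AM}, with no false positives and with false negatives of probability at most $1/3$.
\end{lemma}

\begin{proof}
For the parity, take $\F=\F_2$ and all $y_v=1$, and read off the coefficient of $\xi^{2\ell}$.
As a polynomial in the $y_v$, this coefficient has degree at most $n$ and has a separate monomial for each feasible set of size $2\ell$.
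For the decision problem, take $|\F|\ge3n$, choose the $y_v$ independently and uniformly, and apply the Schwartz--Zippel lemma~\cite{S80}.
\end{proof}

A \emph{configuration} of a graph $H$ is a triple $(S,M,Z)$, where $S\subseteq V(H)$, $M$ is a matching of $H[S]$, and $Z$ is any set of edges of $H[S]$.
We do not require $H[S]$ to be acyclic.
The \emph{defect} of $v\in S$ is the pair $(u,z)\in D=\{0,1\}\times\F_2$, where $u=\mathbf{1}[v\notin V_M]$ and $z$ is the parity of the number of edges of $Z$ at $v$.
A configuration is \emph{closed} if all its defects are $(0,0)$.

\begin{lemma}\label{lem:closed}
$P_G$ is the sum of $w(S)$ over all closed configurations $(S,M,Z)$ of $G$.
\end{lemma}

\begin{proof}
For fixed $S$, a closed configuration consists of a perfect matching of $G[S]$ and an element of the cycle space of $G[S]$ over $\F_2$.
If $G[S]$ has a cycle, this space has even size and $S$ contributes $0$.
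Otherwise $Z=\varnothing$, and there is one choice of $M$ if $S$ is feasible and none if it is not.
\end{proof}

\subsection{Parameterization by Clique-width}\label{subsec:cw}

We need fast subset convolution~\cite{BHKK07} in its trimmed form~\cite{BHKK10}, and we recall the short proof.

\begin{lemma}\label{lem:convolution}
Let $\mathcal{F}$ be a family of subsets of a $q$-element set that is closed under taking subsets, and let $f_1,f_2\colon\mathcal{F}\to R$.
The values $\sum_{I\subseteq J}f_1(I)f_2(J\setminus I)$, for all $J\in\mathcal{F}$, can be computed with $|\mathcal{F}|(q+1)^{\bO(1)}$ operations in $R$.
\end{lemma}

\begin{proof}
Let $\hat f_i(J)=\sum_{I\subseteq J}f_i(I)\lambda^{|I|}\in R[\lambda]$.
M\"obius inversion of the pointwise product $\hat f_1\hat f_2$ gives, at $J$, the polynomial $\sum_{I\cup I'=J}f_1(I)f_2(I')\lambda^{|I|+|I'|}$.
Its coefficient of $\lambda^{|J|}$ is the required value.
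Both transforms are computed one element $e$ at a time, by adding or subtracting the entry at $J\setminus\{e\}$ to or from the entry at $J$, for all $J\ni e$.
This only involves members of $\mathcal{F}$.
\end{proof}

\begin{theorem}\label{thm:cw}
Given a graph $G$ with a clique-width expression of width $\cw$, one can solve {\PAM} deterministically in time $\sO(10^{\cw})$.
In the same time one can solve {\AM}, with no false positives and with false negatives of probability at most $1/3$.
\end{theorem}

\begin{proof}
Let $k=\cw$ and assume that the expression is irredundant.
By \cref{lem:evaluation} it suffices to compute $P_G$.

For a finite multiset $X$ of defects, let $u(X)\in\mathbb{N}$ be the sum of the first coordinates and $z(X)\in\F_2$ the sum of the second coordinates.
We define ten \emph{tests} $\tau_{\kappa,J}$, each mapping such multisets to $\F_2$.
Here $\kappa\in\{0,1,2\}$ is the \emph{kind} of the test, and $J$ belongs to the family $\mathcal{F}_\kappa$, where
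\[
\mathcal{F}_0=\{\varnothing\},\qquad
\mathcal{F}_1=\{\varnothing,\{1\},\{2\},\{1,2\}\},\qquad
\mathcal{F}_2=\{J\subseteq D:|J|\le1\}.
\]
The tests are
\begin{align*}
\tau_{0,\varnothing}(X)&=\mathbf{1}[\text{all members of $X$ are }(0,0)], &
\tau_{2,J}(X)&=\mathbf{1}[X=J],\\
\tau_{1,\varnothing}(X)&=\mathbf{1}[u(X)=0], &
\tau_{1,\{2\}}(X)&=\mathbf{1}[u(X)=0]\,z(X),\\
\tau_{1,\{1\}}(X)&=\mathbf{1}[u(X)=1], &
\tau_{1,\{1,2\}}(X)&=\mathbf{1}[u(X)=1]\,z(X).
\end{align*}
Informally, kinds $0$, $1$, and $2$ record what matters about a label class that will gain no, one, or several further neighbors in the solution.
Directly from the definitions, for the multiset union $X\uplus Y$ we have
\begin{equation}\label{eq:split}
\tau_{\kappa,J}(X\uplus Y)=\sum_{I\subseteq J}\tau_{\kappa,I}(X)\,\tau_{\kappa,J\setminus I}(Y).
\end{equation}

Let $H$ be the labeled graph built by a subexpression.
Given a configuration $(S,M,Z)$ of $H$, let $X_i$ be the multiset of defects of the vertices of $S$ with label $i$.
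A \emph{signature} is a tuple $\sigma=(\sigma_1,\ldots,\sigma_k)$ of tests.
For each of the $10^k$ signatures we compute
\[
T_H[\sigma]=\sum_{(S,M,Z)}w(S)\prod_{i\in[k]}\sigma_i(X_i),
\]
where the sum is over all configurations of $H$.
A configuration may contribute to several entries or to none.

\proofsubparagraph{Singleton, $H=i(v)$.}
There are two configurations: the empty one, and the one with $S=\{v\}$, where $v$ has defect $(1,0)$.
We fill the table from the definition.

\proofsubparagraph{Join, $H=\eta_{i,j}(H')$.}
Consider a complete bipartite graph whose two sides carry the multisets of defects $X$ and $Y$.
An \emph{extension} is a pair $(M',Z')$ of sets of its edges, where $M'$ is a matching that covers only vertices with $u=1$.
It changes $u$ to $0$ on $V_{M'}$, and adds to each $z$ the number of edges of $Z'$ at that vertex.
Write $X'$ and $Y'$ for the resulting multisets.
For tests $\alpha,\beta$ let
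\[
N_{\alpha,\beta}(X,Y)=\sum_{(M',Z')}\alpha(X')\,\beta(Y')\in\F_2 .
\]

\begin{claim}\label{cl:join}
There are constants $c^{\alpha,\beta}_{\alpha',\beta'}\in\F_2$, indexed by four tests, such that for all $X$ and $Y$,
\[
N_{\alpha,\beta}(X,Y)=\sum_{\alpha',\beta'}c^{\alpha,\beta}_{\alpha',\beta'}\,\alpha'(X)\,\beta'(Y).
\]
\end{claim}

\begin{claimproof}
Write $N=N_{\alpha,\beta}$.
If $|X|,|Y|\ge2$, fix a $4$-cycle of the complete bipartite graph.
Toggling its edges in $Z'$ pairs up the extensions without changing $X'$ or $Y'$, so $N(X,Y)=0$.

Next fix $X$ with $|X|\le1$.
We show that $Y\mapsto N(X,Y)$ is a linear combination of tests.
If $X=\varnothing$, this function is $\alpha(\varnothing)\beta(Y)$.
So let $X=\{(u_0,z_0)\}$, in which case the bipartite graph is a star.
\begin{itemize}
\item Suppose that $\beta$ has kind $0$.
Then $\beta(Y')=1$ forces $M'$ to consist of the edges to the members of $Y$ with $u=1$, and $Z'$ of the edges to those with $z=1$.
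This pair is an extension exactly when $u(Y)\le u_0$, and then $X'=\{(u_0-u(Y),\,z_0+z(Y))\}$.
So $N(X,Y)$ depends only on $(u(Y),z(Y))$ and vanishes when $u(Y)\ge2$.
The tests of kind $1$ span all such functions.

\item Suppose that $\beta$ has kind $1$ or $2$.
Then $N(X,Y)=0$ whenever $|Y|\ge2$.
For kind $2$ this holds because $\beta(Y')=0$.
For kind $1$, toggling two fixed edges of the star in $Z'$ pairs up the extensions without changing $X'$, $u(Y')$, or $z(Y')$.
The tests of kind $2$ span all functions that vanish for $|Y|\ge2$.
\end{itemize}
By symmetry, $X\mapsto N(X,Y)$ is a linear combination of tests for each fixed $Y$ with $|Y|\le1$.
Since $N$ vanishes unless $|X|\le1$ or $|Y|\le1$, inclusion--exclusion gives
\begin{align*}
N(X,Y)={}&\sum_{I\in\mathcal{F}_2}\tau_{2,I}(X)\,N(I,Y)+\sum_{J\in\mathcal{F}_2}N(X,J)\,\tau_{2,J}(Y)\\
&-\sum_{I,J\in\mathcal{F}_2}N(I,J)\,\tau_{2,I}(X)\,\tau_{2,J}(Y),
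\end{align*}
and every term has the required form.
\end{claimproof}

As the expression is irredundant, a configuration of $H$ is the same thing as a configuration of $H'$ together with an extension between its selected vertices of labels $i$ and $j$.
Hence
\begin{equation}\label{eq:join}
T_H[\sigma]=\sum_{\alpha',\beta'}c^{\sigma_i,\sigma_j}_{\alpha',\beta'}\;T_{H'}\bigl[\sigma[i\mapsto\alpha'][j\mapsto\beta']\bigr].
\end{equation}
The constants do not depend on the input, so each entry takes $\bO(1)$ operations in $R$.

\proofsubparagraph{Relabeling, $H=\rho_{i\to j}(H')$.}
The configurations stay the same, while $(X_i,X_j)$ becomes $(\varnothing,X_i\uplus X_j)$.
If $\sigma_j=\tau_{\kappa,J}$, then~\eqref{eq:split} gives
\begin{equation}\label{eq:relabel}
T_H[\sigma]=\sigma_i(\varnothing)\sum_{I\subseteq J}T_{H'}\bigl[\sigma[i\mapsto\tau_{\kappa,I}][j\mapsto\tau_{\kappa,J\setminus I}]\bigr].
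\end{equation}

\proofsubparagraph{Union, $H=H_1\oplus H_2$.}
A configuration of $H$ is a pair of configurations of $H_1$ and $H_2$.
Their weights multiply, and their multisets of defects are united label by label.
Fix a vector of kinds $(\kappa_1,\ldots,\kappa_k)$.
Identify the signature $(\tau_{\kappa_1,J_1},\ldots,\tau_{\kappa_k,J_k})$ with the set $J=\bigcup_i(\{i\}\times J_i)$.
These sets form a family of size $\prod_i|\mathcal{F}_{\kappa_i}|$ on at most $4k$ elements, and the family is closed under taking subsets.
Applying~\eqref{eq:split} to every label gives
\[
T_H[J]=\sum_{I\subseteq J}T_{H_1}[I]\;T_{H_2}[J\setminus I],
\]
where all signatures have the fixed kinds.
By \cref{lem:convolution}, the time needed for the whole table is, up to a polynomial factor,
\[
\sum_{\kappa_1,\ldots,\kappa_k}\;\prod_{i\in[k]}|\mathcal{F}_{\kappa_i}|=(1+4+5)^k=10^k .
\]

\proofsubparagraph{Wrapping up.}
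Every table is computed in time $\sO(10^k)$.
By \cref{lem:closed}, $P_G=T_G[\tau_{0,\varnothing},\ldots,\tau_{0,\varnothing}]$.
\end{proof}

\subsection{Parameterization by Cutwidth}\label{subsec:ctw}

\begin{theorem}\label{thm:ctw}
Given a graph $G$ with an ordering of width $\ctw$, one can solve {\PAM} deterministically in time $\sO(4^{\ctw})$.
In the same time one can solve {\AM}, with no false positives and with false negatives of probability at most $1/3$.
\end{theorem}

We describe the algorithm in a form that covers all three linear parameters, as this is needed in \cref{sec:equiv}.
A \emph{sweep} with base $B$ and $k$ \emph{cells} consists of an alphabet $\Gamma$ of size $B$, two words $s_{\mathrm{in}},s_{\mathrm{out}}\in\Gamma^k$, and a sequence of $R$-linear maps on $R^{\Gamma^k}$.
Each map is given by a matrix on at most three cells, tensored with the identity on the other cells.
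The \emph{value} of the sweep is obtained by applying the maps in order to the unit vector of $s_{\mathrm{in}}$ and reading the entry at $s_{\mathrm{out}}$.
It can be computed in time $\sO(B^k)$.
So \cref{thm:ctw} follows from \cref{lem:evaluation} and the next lemma.

\begin{lemma}\label{lem:sweep}
Let $(\wid,B)$ be one of $(\ctw,4)$, $(\pw,5)$, and $(\lcw,10)$.
Given $G$ with a decomposition of width $\wid$, one can construct in polynomial time a sweep with base $B$, at most $\wid+2$ cells, and value $P_G$.
\end{lemma}

\begin{proof}
In the first two cases we describe the maps as weighted branching steps.
The value is then the total weight of the branches that lead from $s_{\mathrm{in}}$ to $s_{\mathrm{out}}$.

\proofsubparagraph{Cutwidth.}
Mark each edge $e$ with $(\mathbf{1}[e\in M],\mathbf{1}[e\in Z])\in D$.
Then $(S,M,Z)$ is a closed configuration if and only if all marks at vertices outside $S$ are $(0,0)$, and the marks at each vertex of $S$ sum to $(1,0)$ in $\mathbb{Z}\times\F_2$.

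Let $\Gamma=D$.
We use $\ctw$ cells for marks, one cell for a flag, and one for an accumulator.
All cells start and end at $(0,0)$.
The vertices are processed in order.
At $v$, we first branch on whether $v\in S$, with weight $\xi y_v$ if so, and store the answer in the flag.
For each edge to an earlier vertex, we add its mark to the accumulator and clear its cell.
Then, for each edge to a later vertex, we branch on its mark, store the mark in a free cell, and add it to the accumulator.
A branch is discarded if the first coordinate of the accumulator would reach $2$, or if a nonzero mark is added while $v\notin S$.
Finally, if $v\in S$ we require the accumulator to be $(1,0)$, and in either case we clear the flag and the accumulator.

Each operation involves at most three cells.
At any time, the stored edges all cross the cut before $v$ or all cross the cut after $v$, so $\ctw$ cells suffice for them.
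The surviving branches are the closed configurations, with weights $w(S)$, and \cref{lem:closed} applies.

\proofsubparagraph{Pathwidth.}
Let $\Gamma=D\cup\{\bot\}$ and use $\pw+1$ cells, which start and end at $\bot$.
Each vertex of the current bag owns a cell holding its defect, or $\bot$ if it is not in $S$.
When $v$ is introduced, we branch into $\bot$, with weight $1$, and $(1,0)$, with weight $\xi y_v$.
Each edge is processed once, in a bag containing both ends.
If both ends are in $S$, we branch on whether the edge is in $Z$ and, provided that both ends have $u=1$, on whether it is in $M$; we then update the two defects.
When $v$ is forgotten, we require its cell to hold $\bot$ or $(0,0)$ and reset it to $\bot$.
Again the surviving branches are the closed configurations.

\proofsubparagraph{Linear clique-width.}
Let $\Gamma$ be the set of ten tests, with one cell per label, and maintain the table $T_H$ from the proof of \cref{thm:cw}.
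The empty graph has the table $\sigma\mapsto\prod_i\sigma_i(\varnothing)$, which is obtained from any unit vector by one map per cell.
The maps~\eqref{eq:join} and~\eqref{eq:relabel} act on two cells.
If $H=H'\oplus i(v)$ and $\sigma_i=\tau_{\kappa,J}$, then~\eqref{eq:split} gives
\[
T_H[\sigma]=T_{H'}[\sigma]+\xi y_v\sum_{I\subseteq J}\tau_{\kappa,J\setminus I}(\{(1,0)\})\;T_{H'}\bigl[\sigma[i\mapsto\tau_{\kappa,I}]\bigr],
\]
which acts on one cell.
We take $s_{\mathrm{out}}=(\tau_{0,\varnothing},\ldots,\tau_{0,\varnothing})$.
\end{proof}

\section{Equivalence}\label{sec:equiv}

Lampis and Vasilakis~\cite{LV25} proved that their bounds for \textsc{Induced Matching} are equivalent to the pw-SETH.
We prove the corresponding statement for {\PAM}.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item {\PAM} can be solved in time $\sO((4-\varepsilon)^{\ctw})$ for some $\varepsilon>0$.
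\item {\PAM} can be solved in time $\sO((5-\varepsilon)^{\pw})$ for some $\varepsilon>0$.
\item {\PAM} can be solved in time $\sO((10-\varepsilon)^{\lcw})$ for some $\varepsilon>0$.
\item The $\oplus$pw-SETH is false.
\end{enumerate}
If they hold, then {\AM} has one-sided error algorithms with each of these three running times, for some $\varepsilon>0$.
\end{theorem}

\begin{proof}
The reduction of \cref{lem:reduction} preserves the number of solutions, so each of the first three statements implies the fourth.

Conversely, suppose that the parity of the number of satisfying assignments of a $3$-CNF formula of primal pathwidth $p$ can be found in time $\sO(2^{(1-\gamma)p})$, where $0<\gamma<1$.
By \cref{lem:evaluation,lem:sweep}, all remaining assertions follow if we can compute the value of a sweep with base $B$ and $k$ cells in time $\sO((B-\varepsilon)^k)$.

\proofsubparagraph{From sweeps to walks.}
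The ring $R$ is a vector space over $\F_2$ of dimension $d=\bO(n\log n)$.
Fix a basis whose first element is $1$.
Then $R^{\Gamma^k}$ has an $\F_2$-basis indexed by $\Gamma^k\times[d]$; call the last coordinate the \emph{index}.
Each map of the sweep becomes a $0/1$ matrix that acts on at most three cells and the index.
The $i$-th coordinate of the value is the parity of the number of walks from $(s_{\mathrm{in}},1)$ to $(s_{\mathrm{out}},i)$ whose $j$-th move follows a nonzero entry of the $j$-th matrix.
We compute this parity separately for each $i\in[d]$.

\proofsubparagraph{From walks to formulas.}
Fix a constant $g$ with $(1-\gamma)(\log B+1/g)<\log B$.
Split the cells into $\lceil k/g\rceil$ groups of at most $g$ cells.
Represent the content of a group by $\lceil g\log B\rceil$ Boolean variables, and the index by $\lceil\log d\rceil$ variables.
For each move, create fresh variables for the index and for the at most three groups involved.
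For each assignment to their old and fresh variables that does not describe a legal move, add a clause that forbids it.
A move involves $\bO(\log n)$ variables, so there are polynomially many clauses.
Unit clauses fix the two ends of the walk.
The satisfying assignments are now in bijection with the walks.

Replace each clause $l_1\lor\cdots\lor l_q$ with $q>3$ by new variables $o_1,\ldots,o_q$, the unit clause $o_q$, and clauses of size at most three expressing $o_1\leftrightarrow l_1$ and $o_t\leftrightarrow(o_{t-1}\lor l_t)$ for $2\le t\le q$.
The new variables are determined by the old ones, so the number of satisfying assignments does not change.

\proofsubparagraph{Pathwidth.}
For each move, take a bag with the current variables of all groups and of the index, together with the fresh variables of the move.
Repeat this bag once for each long clause of the move, adding the variables $o_t$ of that clause.
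This is a path decomposition of the primal graph of width at most $k(\log B+1/g)+\bO(\log n)$.
By the choice of $g$, the assumed algorithm runs in time $\sO((B-\varepsilon)^k)$ for some $\varepsilon>0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under the pw-SETH, the optimal bases for {\AM} are $4$ for cutwidth, $5$ for treewidth, and $10$ for clique-width, even on bipartite graphs.
Two questions remain open.
The first is whether the decision problem can be solved deterministically within these bounds; we do not know this even for treewidth.
The second is whether the bounds for the decision problem are equivalent to the pw-SETH.
For the three linear parameters we have shown that a smaller base falsifies the pw-SETH, and that it follows, with randomization, from falsifying the $\oplus$pw-SETH.
A direct reduction back to SAT would have to certify acyclicity with a constant number of bits per boundary vertex.
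The lower bounds of Raz and Spieker~\cite{RS95} and of Kluk and Nederlof~\cite{KN25} for Hamiltonian cycles suggest that a different idea is needed.

\end{document}
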